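\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Com}{\mathfrak{C}^d_{\mathfrak{g}}}
\newcommand{\Cred}{\mathfrak{C}^d_{\mathfrak{g},\mathrm{red}}}
\newcommand{\Aev}{A_{\mathrm{ev}}}
\newcommand{\Aodd}{A_{\mathrm{odd}}}
\newcommand{\Phired}{\Phi_{\mathrm{red}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\title[Chevalley restriction for orthogonal groups]{Higher-dimensional Chevalley restriction for orthogonal groups: a short proof and the exact range of validity}
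\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song, Xia and Xu stated a Chevalley restriction theorem for $d$ commuting skew symmetric $n\times n$ matrices, for the commuting scheme in characteristic $0$ and for the commuting variety in characteristic $p>2$. We give a short proof of the second statement for all $n$ and $d$. The first statement is false in general. We prove that it holds exactly when $d\le 3$, or $n\le 6$, or $d=4$ and $n\in\{8,10,12\}$. In particular, the conjecture of Chen and Ng\^o fails for $SO_7$ and $d=4$. As an application, we show that it also fails for the exceptional groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\K$ and a reductive group $G$ over $\K$. Write $\g$ for its Lie algebra, $\ft$ for the Lie algebra of a maximal torus, and $W$ for the Weyl group. The equations $[X_i,X_j]=0$ define the commuting scheme $\Com\subset\g^d$, and the commuting variety is its reduced subscheme $\Cred$. Both contain $\ft^d$, so restriction of functions gives homomorphisms
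\[
\Phi:\K[\Com]^G\to\K[\ft^d]^W,\qquad \Phired:\K[\Cred]^G\to\K[\ft^d]^W .
\]
The following extension of Chevalley's theorem was proposed in \cite{CN}, in connection with Higgs bundles on $d$-dimensional varieties.

\begin{conjecture}[Chen--Ng\^o]\label{conj}
$\Phi$ is bijective.
\end{conjecture}

In characteristic $0$, the conjecture has been proved for $GL_n$ (Vaccarino \cite{Va}, Domokos \cite{Do}), for symplectic groups (Chen--Ng\^o \cite{CN2}), and for all connected $G$ when $d=2$ (Li--Nadler--Yun \cite{LNY}; see also Sempliner--Yang \cite{SY}). Hunziker \cite{Hu} showed that $\Phired$ is bijective for the classical groups in characteristic $0$, and Vaccarino \cite{Va} showed this for $GL_n$ in every characteristic.

For $O_n$ and $SO_n$, the main theorem of Song, Xia and Xu \cite[Theorem 1.2]{SXX} asserts, for all $n$ and $d$, that $\Phi$ is bijective in characteristic $0$ and that $\Phired$ is bijective in characteristic $p>2$. \emph{That theorem cannot be proved at full strength, because its characteristic $0$ part is false.} We give a short proof of every case in which it is true, and we disprove all the others.

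\begin{theorem}\label{main}
Let $n\ge2$, $d\ge1$, and let $G$ be $O_n(\K)$ or $SO_n(\K)$.
\begin{enumerate}
\item In characteristic $0$, $\Phi$ is bijective if and only if
\begin{equation}\label{range}
d\le3,\qquad\text{or}\qquad n\le6,\qquad\text{or}\qquad d=4\ \text{ and }\ n\in\{8,10,12\}.
\end{equation}
\item In every characteristic other than $2$, $\Phired$ is bijective.
\end{enumerate}
\end{theorem}

By (2), the kernel of $\Phi$ is the nilradical. Since $\K[\ft^d]^W$ is a normal domain, we obtain:

\begin{corollary}
For these groups in characteristic $0$, the scheme $\Com/\!\!/G$ is integral and normal in the range \eqref{range}, and is non-reduced outside it. \qed
\end{corollary}

The smallest counterexample is the invariant
\[
\det\big(\tr X_iX_j\big)_{1\le i,j\le4}
\]
of four commuting skew symmetric $7\times7$ matrices. It vanishes on $\ft^4$ because $\dim\ft=3$, but it does not lie in the ideal generated by the entries of the commutators.

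The closest earlier results on non-vanishing concern matrices with anticommuting entries. They are the work of Witten \cite{Wi}, Etingof \cite{Et} and Etingof--Kac \cite{EK} on the Cachazo--Douglas--Seiberg--Witten conjecture. In Example \ref{cdsw} we derive the counterexample from their results, independently of our own proof. Related classes for $\so_7$ occur in supersymmetric gauge theory \cite{CL}, \cite[\S8.6]{MT}. The step of \cite{SXX} that fails is identified in Section \ref{gap}.

Here is the plan of the proof. As in \cite{SXX}, we expand $\det(1+ta)^{1/2}=\sum e_k(a)t^k$, where $a$ is an even polynomial in the commuting matrices. The $e_k(a)$, together with Pfaffians in type $D$, give surjectivity. Part (2) then follows by degenerating a commuting tuple into $\ft^d$, as in \cite{Hu,Va}. It needs neither a degree bound nor generators for the invariants.

Part (1) comes down to deciding whether $e_{m+1}$ vanishes identically, where $m=\lfloor n/2\rfloor$. The Pfaffian of one $2\times2$ block matrix shows that $e_{m+1}$ vanishes on sums of three squares, and does so to second order if $n$ is even. In the range \eqref{range}, the Morse lemma shows that this suffices. This argument replaces the $(2d+4)\times(2d+4)$ block construction of \cite[\S5.2]{SXX}. Outside the range, Weyl's second fundamental theorem shows that there are too few relations for $\Phi$ to be injective.

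The generating function, its comparison with orbit sums, the idea of bounding its degree by a Pfaffian, and the treatment of type $D$ are taken from \cite{SXX}, which builds on \cite{CN2,Hu}. The $2\times2$ block Pfaffian is essentially the determinant-Pfaffian of Lopatin and Zubkov \cite{LZ}. The division into three kinds in Lemma \ref{stable} has an anticommuting counterpart in \cite[\S4]{Wi}.

\section{Notations and preliminaries}

From now on $\operatorname{char}\K\ne2$, $\g=\so_n$ is the space of skew symmetric matrices, and $m=\lfloor n/2\rfloor$. Let $X=(X_1,\dots,X_d)$ be the generic point of $\g^d$. The entries of the $[X_i,X_j]$ generate a homogeneous ideal $I$, and we put $R=\K[\g^d]/I=\K[\Com]$.

In $\K[x_1,\dots,x_d]$, let $\Aev$ be the span of the monomials of positive even degree, and $\Aodd$ the span of those of odd degree. Over $R$, the matrix $a(X)$ is symmetric for $a\in\Aev$ and skew symmetric for $a\in\Aodd$. We usually write $a$ for $a(X)$.

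Put $J=\sqrt{-1}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $J^2=1$. We take $\ft$ to consist of the block diagonal matrices with blocks $z_1J,\dots,z_mJ$, followed by a zero if $n$ is odd. A point of $\ft^d$ is then a list of vectors $v_1,\dots,v_m\in\K^d$. At this point the $i$-th block of $a(X)$ is the scalar $a(v_i)$ if $a\in\Aev$, and is $a(v_i)J$ if $a\in\Aodd$.

The Weyl group of $O_n$ acts through the group $W_B$ of all signed permutations of the $v_i$. For even $n$, the Weyl group of $SO_n$ is the subgroup $W_D$ of elements with an even number of sign changes.

We use the following classical theorems, in characteristic $0$ only.

\begin{enumerate}
\item[(F1)] (Weyl \cite[Theorems 2.9.A, 2.17.A]{We}, in multilinear form.) The multilinear $O_n$-invariants of vectors $u_1,\dots,u_{2l}\in\K^n$ are spanned by the products of inner products indexed by the perfect matchings of $\{1,\dots,2l\}$. A formal linear combination of these products vanishes on $\K^n$ if and only if it is a linear combination of expressions
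\begin{equation}\label{gram}
\det\big(\langle u_p,u_q\rangle\big)_{p\in P,\,q\in Q}\cdot\prod_{\{i,j\}\in\pi}\langle u_i,u_j\rangle .
\end{equation}
Here $P$ and $Q$ are disjoint sets of $n+1$ indices, and $\pi$ is a perfect matching of the remaining indices.
\item[(F2)] (Procesi \cite{Pr}.) The algebra $\K[\g^d]^{O_n}$ is generated by the traces of words in the $X_i$.
\item[(F3)] (Aslaksen--Tan--Zhu \cite{ATZ}.) For even $n$, the algebra $\K[\g^d]^{SO_n}$ is generated by these traces and the Pfaffians $\Pf(M-M^t)$, where $M$ runs over the linear combinations of words in the $X_i$.
\end{enumerate}
The cited forms of (F2) and (F3) concern arbitrary matrices. They pass to $\K[\g^d]$, and then to $R$, by linear reductivity.

\begin{lemma}\label{closure}
The closure of the $SO_n$-orbit of any commuting tuple in $\g^d$ meets $\ft^d$. Hence $\Phired$ is injective for $O_n$ and for $SO_n$.
\end{lemma}

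\begin{proof}
We use induction on $n$, the cases $n\le1$ being trivial. Let $n\ge2$.

First, the tuple has an isotropic common eigenvector. Take any common eigenvector $u$. If it is not isotropic, take another one, $w$, in the stable subspace $u^\perp$. A skew symmetric matrix kills each of its non-isotropic eigenvectors. So if $w$ is not isotropic either, the tuple kills the plane $\K u+\K w$, and this plane contains an isotropic line.

Now let $u$ be an isotropic common eigenvector. Choose an isotropic $u'$ with $\langle u,u'\rangle=1$, and put $V=\{u,u'\}^\perp$. The tuple preserves $\K u$ and $u^\perp=\K u\oplus V$, so it is block upper triangular on $\K u\oplus V\oplus\K u'$. Conjugate it by $\operatorname{diag}(s,1_V,s^{-1})\in SO_n$ and let $s\to0$. The limit is block diagonal. By induction applied to $V$, the orbit closure contains a tuple in the Lie algebra of a maximal torus. All maximal tori of $SO_n$ are conjugate, which proves the first claim.

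The second claim follows because invariants are constant on orbit closures.
\end{proof}

\section{Main theorems: type $B$ case}

In this section $G=O_n$. This also covers $SO_n$ for odd $n$, since then $O_n=SO_n\times\{\pm1\}$ and $-1$ acts trivially.

Since $2$ is invertible, a power series with constant term $1$ over a commutative $\K$-algebra has exactly one square root with constant term $1$. We always take this root, and it is multiplicative by uniqueness. The expansion
\[
\det(1+tM)^{1/2}=\sum_{k\ge0}e_k(M)\,t^k
\]
defines conjugation invariant polynomials $e_k$ on $n\times n$ matrices. Each $e_k$ is homogeneous of degree $k$, and $e_1=\frac12\tr$. We write $\partial_be_k(a)$ for the coefficient of $\varepsilon$ in $e_k(a+\varepsilon b)$.

Let $E_k\subset R^G$ be the linear span of the $e_k(a)$ with $a\in\Aev$. As $\K$ is infinite, $E_k$ is also spanned by the coefficients of $e_k(\sum_wT_ww)$, where $w$ runs over the monomials in $\Aev$ and the $T_w$ are indeterminates. In particular, $\partial_be_k(a)\in E_k$ for $a,b\in\Aev$.

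\begin{proposition}\label{span}
\begin{enumerate}
\item $\Phi$ maps $E_0+\dots+E_m$ bijectively onto $\K[\ft^d]^{W_B}$, and kills $E_k$ for $k>m$.
\item In characteristic $0$, $\Phi$ is bijective if and only if $E_{m+1}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On $\ft^d$ we have $\det(1+ta)^{1/2}=\prod_{i=1}^m(1+ta(v_i))$. So the coefficient of $T_{w_1}\cdots T_{w_k}$ in $e_k(\sum T_ww)$ restricts to $0$ if $k>m$. If $k\le m$, it restricts to the sum of the distinct monomials in the $S_m$-orbit of $w_1(v_1)\cdots w_k(v_k)$. The $W_B$-invariants are the symmetric polynomials that are even in each $v_i$, and these orbit sums are a basis for them. Thus a spanning family of $E_0+\dots+E_m$ is carried bijectively to a basis.

(2) Necessity follows from (1). For $a,b\in\Aev$, apply $\det^{1/2}$ to
\[
(1+\varepsilon b)(1+ta)=1+ta+\varepsilon(b+tab)
\]
and compare the coefficients of $\varepsilon t^k$. This gives
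\begin{equation}\label{rec}
\tfrac12\tr(b)\,e_k(a)=\partial_be_{k+1}(a)+\partial_{ab}e_k(a).
\end{equation}
Odd monomials in $X$ have trace zero, so by (F2) the $\tr(b)$ with $b\in\Aev$ generate $R^G$. By \eqref{rec}, the space $\sum_kE_k$ is stable under multiplication by these generators. It contains $1$, so it equals $R^G$.

Taking $b=a$ in \eqref{rec} and using $\partial_ae_{k+1}(a)=(k+1)e_{k+1}(a)$, we see that $E_k=0$ implies $E_{k+1}=0$. Hence $E_{m+1}=0$ gives $R^G=E_0+\dots+E_m$, and (1) applies.
\end{proof}

Call a partition $\mu=(\mu_1\ge\dots\ge\mu_d\ge0)$ of an integer $k$ \emph{obstructing} if
\[
\mu_4+\dots+\mu_d\ \ge\ 2k-n\ >\ 0 .
\]
The next two lemmas assume characteristic $0$. They are proved in Section \ref{proofs}.

\begin{lemma}\label{vanish}
If $m+1$ has no obstructing partition, then $E_{m+1}=0$.
\end{lemma}

\begin{lemma}\label{nonvanish}
If an obstructing partition exists, then $\ker\Phi\ne0$. Moreover, if $m<k\le\min(d,n-3)$, then
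\[
\Delta_k=\det\big(\tr X_iX_j\big)_{1\le i,j\le k}
\]
is a nonzero element of $\ker\Phi$.
\end{lemma}

\begin{theorem}\label{B0}
In characteristic $0$, $\Phi$ is bijective for $O_n$ if and only if \eqref{range} holds.
\end{theorem}

\begin{proof}
Put $k=m+1$, so that $2k-n$ is $1$ for odd $n$ and $2$ for even $n$. By Proposition \ref{span} and the two lemmas, $\Phi$ is bijective if and only if $k$ has no obstructing partition.

An obstructing partition has at least four nonzero parts, so there is none if $d\le3$ or $n\le5$. For even $n$, it must have at least five nonzero parts, or else $\mu_4\ge2$ and hence $k\ge8$. Neither is possible if $n=6$, or if $d=4$ and $n\le12$.

If \eqref{range} fails, then one of the following is an obstructing partition of $k$:
\[
\begin{array}{ll}
(m-2,1,1,1)&\text{for odd } n\ge7 \text{ and } d\ge4,\\
(m-3,1,1,1,1)&\text{for even } n\ge8 \text{ and } d\ge5,\\
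(m-5,2,2,2)&\text{for even } n\ge14 \text{ and } d=4.
\end{array}
\]
These three cases exhaust the complement of \eqref{range}.
\end{proof}

\begin{theorem}\label{Bp}
In every characteristic other than $2$, $\Phired$ is bijective for $O_n$.
\end{theorem}

\begin{proof}
It is surjective by Proposition \ref{span}(1) and injective by Lemma \ref{closure}.
\end{proof}

\section{Main theorems: type $D$ case}

Let $n=2m$. The groups $O_n/SO_n$ and $W_B/W_D$ have order two, and their eigenspaces give decompositions
\[
R^{SO_n}=R^{O_n}\oplus R^-,\qquad \K[\ft^d]^{W_D}=\K[\ft^d]^{W_B}\oplus\K[\ft^d]^-
\]
which $\Phi$ respects. Here $O_n$ acts on $R^-$ by the determinant, and $\K[\ft^d]^-$ consists of the symmetric polynomials that are odd in each $v_i$. Let $H\subset R^-$ be the span of the $\Pf(b)$ with $b\in\Aodd$.

\begin{proposition}\label{pf}
$\Phi$ maps $H$ bijectively onto $\K[\ft^d]^-$. In characteristic $0$, we have $H=R^-$.
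\end{proposition}

\begin{proof}
The space $H$ is spanned by the coefficients of $\Pf(\sum T_ww)$, where $w$ runs over the odd monomials. On $\ft^d$ we have $\Pf(b)=(\sqrt{-1})^m\prod_ib(v_i)$. So the coefficient of $T_{w_1}\cdots T_{w_m}$ restricts to $(\sqrt{-1})^m$ times the orbit sum of $w_1(v_1)\cdots w_m(v_m)$. These orbit sums are a basis of $\K[\ft^d]^-$, which proves the first claim.

For $a\in\Aev$ and $b\in\Aodd$, we have
\[
\Pf\big((1+ta)b(1+ta)\big)=\det(1+ta)\Pf(b).
\]
The coefficient of $t$ shows that $\tr(a)\Pf(b)\in H$. In characteristic $0$, (F2) then makes $H$ an $R^{O_n}$-submodule of $R^-$. A product of two Pfaffians lies in $R^{O_n}$, so (F3) says that $H$ generates the module $R^-$. Hence $H=R^-$.
\end{proof}

\begin{theorem}
Both parts of Theorem \ref{main} hold for $SO_n$ with $n$ even.
\end{theorem}

\begin{proof}
Propositions \ref{span}(1) and \ref{pf} show that $\Phi$ and $\Phired$ are surjective, and $\Phired$ is injective by Lemma \ref{closure}. In characteristic $0$, Proposition \ref{pf} shows that $\Phi$ has the same kernel for $SO_n$ as for $O_n$, so Theorem \ref{B0} applies.
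\end{proof}

\section{Proofs of the two lemmas}\label{proofs}

In this section $\operatorname{char}\K=0$ and $G=O_n$.

\subsection{Proof of Lemma \ref{vanish}}

\begin{lemma}\label{three}
Let $q=y_1^2+y_2^2+y_3^2$ with $y_i\in\Aodd$, and let $b\in\Aev$. Then $e_k(q)=0$ if $2k>n$, and $\partial_be_k(q)=0$ if $2k-1>n$.
\end{lemma}

\begin{proof}
Write $\mathrm{i}=\sqrt{-1}$ and $c=1+\frac12\varepsilon tb$. The $2n\times2n$ matrix
\[
M=\begin{pmatrix}t(y_1+\mathrm{i}y_2)&c+\mathrm{i}ty_3\\ -c+\mathrm{i}ty_3&t(y_1-\mathrm{i}y_2)\end{pmatrix}
\]
over $R[t,\varepsilon]$ is skew symmetric. For pairwise commuting blocks one has $\det\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)=\det(AD-BC)$; see \cite{Si}. Therefore $\Pf(M)^2=\det(c^2+t^2q)$. The constant term of $\Pf(M)$ is $\pm1$, so
\[
\pm\Pf(M)=\det(c^2+t^2q)^{1/2}\equiv\sum_k\big(t^{2k}e_k(q)+\varepsilon\,t^{2k-1}\partial_be_k(q)\big)\pmod{\varepsilon^2}.
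\]
The entries of $M$ have degree at most $1$ in $t$, so the left side has degree at most $n$ in $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{vanish}]
Put $k=m+1$. For $y_1,\dots,y_d\in\Aodd$, consider
\[
p(s_1,\dots,s_d)=e_k(s_1y_1^2+\dots+s_dy_d^2),
\]
a homogeneous polynomial of degree $k$ with coefficients in $R$. By Lemma \ref{three}, $p$ vanishes at every point of $\K^d$ with at most three nonzero coordinates. If $n$ is even, so do its first partial derivatives. Hence every monomial occurring in $p$ has degree at least $2k-n$ in the variables outside any given set of at most three. Its exponents, arranged in decreasing order, form an obstructing partition of $k$. There is none, so $p=0$. In particular,
\begin{equation}\label{squares}
e_k(y_1^2+\dots+y_d^2)=0 .
\end{equation}

Next suppose that $a\in\Aev$ has nondegenerate quadratic part. Write this part as $\sum\ell_i^2$, where $\ell_1,\dots,\ell_d$ is a basis of the linear forms. We approximate $a$ by sums $\sum y_i^2$ as in the formal Morse lemma, starting from $y_i=\ell_i$. If the lowest term of $a-\sum y_i^2$ has degree $2j\ge4$, write it as $2\sum\ell_iz_i$ with $z_i$ homogeneous of degree $2j-1$. Replacing $y_i$ by $y_i+z_i$ leaves only terms of degree greater than $2j$.

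So for every $N$ there are $y_i\in\Aodd$ such that $a-\sum y_i^2$ has no terms of degree less than $N$. By \eqref{squares}, $e_k(a)$ lies in the ideal $R_{\ge N}$ for every $N$, and hence is zero.

Finally, let $a\in\Aev$ be arbitrary. The polynomial $s\mapsto e_k(a+s\sum x_i^2)$ vanishes for all but finitely many $s\in\K$. It therefore vanishes at $s=0$.
\end{proof}

\subsection{Proof of Lemma \ref{nonvanish}}

Let $U$ be the span of $x_1,\dots,x_d$. The group $GL(U)$ acts on $\K[\g^d]$ by linear substitutions of the $X_i$. This action commutes with $G$, preserves $I$, and is compatible with all restriction maps. We write $S_\lambda U$ for the irreducible module of highest weight $\lambda$.

Take $n'>n$, and let primes denote the objects attached to $O_{n'}$. Embedding $\g$ in $\g'$ as the upper left block gives a restriction map
\[
\rho:\K[(\g')^d]^{G'}\to\K[\g^d]^G .
\]
The matrices here are not assumed to commute.

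\begin{lemma}\label{stable}
\begin{enumerate}
\item Every element of $I^G$ is the image under $\rho$ of an element of $(I')^{G'}$.
\item If $S_\lambda U$ occurs in $\ker\rho$, then $\lambda_4+\dots+\lambda_d\le2(|\lambda|-n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of $I$ has the form $\sum_{i<j}h_{ij}(X,[X_i,X_j])$, where the $h_{ij}(X,Z)$ are polynomials on $\g^d\times\g$ that are linear in $Z$. If the element is invariant, the Reynolds operator lets us take the $h_{ij}$ invariant. By (F2) for $d+1$ matrices, each $h_{ij}$ is a linear combination of products of traces of words, with $Z$ occurring once in each product. The same formula, read for $n'\times n'$ matrices, defines the required element of $(I')^{G'}$.

(2) By polarization, the degree $l$ part of $\ker\rho$ is spanned by functions $\varphi(X_{i_1},\dots,X_{i_l})$, where $\varphi$ is a multilinear invariant on $(\g')^l$ that vanishes on $\g^l$. Identify $\g'$ with $\bigwedge^2\K^{n'}$. Then
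\[
\varphi(u_1\wedge u_2,\dots,u_{2l-1}\wedge u_{2l})
\]
is a multilinear invariant of $2l$ vectors that vanishes when all of them lie in $\K^n$. By (F1), applied first to $n'$ and then to $n$, it is a linear combination of expressions \eqref{gram}. It is also alternating in each couple $(u_{2i-1},u_{2i})$. So $\varphi$ is a linear combination of forms $\psi$, each obtained by alternating a single expression \eqref{gram} in every couple.

Fix such a $\psi$. The matching $\pi$ involves $2(l-n-1)$ vectors, so it meets $j\le2(l-n-1)$ couples. Every other couple is of one of three kinds: it lies in $P$, it lies in $Q$, or it has one member in each. In the last case we may assume that the first member is in $P$, at the cost of a sign in $\psi$.

Exchanging two couples of the same kind performs two row transpositions in the determinant, or two column transpositions, or one of each. So it does not change \eqref{gram}, and $\psi$ is symmetric in the arguments of each kind. The equivariant map
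\[
U^{\otimes l}\to\K[(\g')^d],\qquad x_{i_1}\otimes\dots\otimes x_{i_l}\mapsto\psi(X_{i_1},\dots,X_{i_l})
\]
therefore factors through a module $S^\alpha U\otimes S^\beta U\otimes S^\gamma U\otimes U^{\otimes j}$. By Pieri's rule, the constituents of a tensor product of three symmetric powers have at most three rows, and each further factor $U$ adds one box. So every constituent of the image has at most $j$ boxes below the third row. The degree $l$ part of $\ker\rho$ lies in the sum of these images.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nonvanish}]
Let $\mu$ be an obstructing partition of $k$. Take $n'=2k$ and $\lambda=(2\mu_1,\dots,2\mu_d)$. Then
\[
\lambda_4+\dots+\lambda_d\ge2(2k-n)>2(|\lambda|-n-1),
\]
so $\rho$ is injective on the $S_\lambda U$-isotypic component, by Lemma \ref{stable}(2).

A point of $(\ft')^d$ is a list $v_1,\dots,v_k\in\K^d$, and $\ft^d$ is the subspace $v_{m+1}=\dots=v_k=0$. Number the boxes of the Young diagram of $\mu$ by $1,\dots,k$, and put
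\[
F=\sum_{\sigma\in S_k}\ \prod_{C}\Big(\det\big(x_j(v_{\sigma(i)})\big)_{i\in C,\ 1\le j\le|C|}\Big)^2,
\]
where $C$ runs over the columns of the diagram. This is a sum of squares of nonzero polynomials with rational coefficients, so $F\ne0$. It is symmetric, and homogeneous of degree $2$ in each $v_i$. Hence it is $W'$-invariant, and it vanishes on $\ft^d$ because $k>m$. Each determinant is a highest weight vector of weight $(1^{|C|})$, so $F$ is one of weight $\lambda$.

By Proposition \ref{span}(1) for $O_{n'}$ and complete reducibility, $F$ is the restriction of an element $f$ in the $S_\lambda U$-isotypic component of $\K[(\g')^d]^{G'}$. Then $\rho(f)$ vanishes on $\ft^d$, so its class in $R^G$ lies in $\ker\Phi$.

Suppose that this class is zero. By Lemma \ref{stable}(1), $\rho(f)=\rho(h)$ for some $h\in(I')^{G'}$. We may replace $h$ by its $S_\lambda U$-isotypic part, which still lies in $I'$. Injectivity now gives $f=h\in I'$. But then $f$ vanishes on $(\ft')^d$, contradicting $F\ne0$.

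If $m<k\le\min(d,n-3)$, then $\mu=(1^k)$ is obstructing. The function $\Delta_k$ on $(\g')^d$ is a highest weight vector of weight $(2^k)$. Its restriction to $(\ft')^d$ is $2^k\det(x_j(v_i))^2=2^kF/k!$. So we may take $f$ to be a nonzero multiple of $\Delta_k$.
\end{proof}

\subsection{The step of \cite{SXX} that fails}\label{gap}

We use the numbering of the arXiv version. In our notation, \cite[Lemma 3.3]{SXX} says that $E_k=0$ for all $k>m$. The argument for it, in the proof of \cite[Lemma 5.3]{SXX}, uses a matrix $M_0+yL$ of size $2d+4$. Here $M_0$ is constant and skew symmetric, the entries of $L$ are linear forms in $2d+1$ variables, and
\[
\det(M_0+yL)=y^2\Theta+O(y^3).
\]
The quadratic form $\Theta$ has to be nondegenerate, and \cite[Lemma 5.2]{SXX} claims that this can be arranged.

However, $M_0$ is a singular skew symmetric matrix of even size, so its kernel has dimension at least $2$. If the dimension is larger, then $\Theta=0$. If it is $2$, then $\Theta$ is a constant multiple of the $2\times2$ determinant of the bilinear form $L$ restricted to $\ker M_0$. In both cases $\Theta$ has rank at most $4$. Thus \cite[Lemma 5.2]{SXX} is false for every $d\ge2$. The proof given there in characteristic $p$ also relies on this lemma, although its conclusion is correct by Theorem \ref{main}(2).

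\section{Applications}

We continue to assume that $\operatorname{char}\K=0$. The first application determines when the trace identity of \cite[Corollary 6.3]{SXX} is valid.

\begin{corollary}
The identity
\[
\sum_{\sigma\in S_{m+1}}\ \prod_{c\text{ a cycle of }\sigma}\Big(-\frac12\tr\prod_{i\in c}a_i\Big)=0
\]
holds in $R$ for all $a_1,\dots,a_{m+1}\in\Aev$ if and only if \eqref{range} holds.
\end{corollary}

\begin{proof}
Since $\det(1+M)^{1/2}=\exp(\frac12\tr\log(1+M))$, the left side is the full polarization of $e_{m+1}$, up to sign. So the identity says that $E_{m+1}=0$. Now apply Proposition \ref{span}(2) and Theorem \ref{B0}.
\end{proof}

\begin{corollary}
Conjecture \ref{conj} fails for groups of type $F_4$, $E_6$, $E_7$ and $E_8$ whenever $d$ exceeds the rank.
\end{corollary}

\begin{proof}
Let $k$ be the rank plus one, so that $k=5,7,8,9$ respectively. The Gram determinant of $X_1,\dots,X_k$ for the Killing form vanishes on tuples from a Cartan subalgebra. The Lie algebra contains $\so_n$ with $n=9,10,12,16$ respectively, and on this subalgebra the Gram determinant is a nonzero multiple of $\Delta_k$. If it belonged to the commutator ideal, then $\Delta_k$ would belong to the commutator ideal of $\so_n$. In each case $\lfloor n/2\rfloor<k\le n-3$, so this contradicts Lemma \ref{nonvanish}.
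\end{proof}

The counterexamples persist in large characteristic. If $\Delta_k\notin I$ over $\mathbb{Q}$, then some linear form with integer coefficients kills the degree $2k$ part of $I$ but not $\Delta_k$. So $\Delta_k$ remains a nonzero element of $\ker\Phi$ modulo all but finitely many primes. Hence the orthogonal case of the restriction theorem in \cite{Xia}, which relies on \cite{SXX}, is also false in general.

\begin{example}\label{cdsw}
We give a second proof that $\Delta_k\ne0$ for $n\ge7$ and $k\le\min(d,n-3)$, independent of Section \ref{proofs}. The question is defined over $\mathbb{Q}$, so we may work over $\mathbb{C}$.

Let $Y$ and $Z$ be generic elements of $\so_n$ with anticommuting coordinates. Let $B$ be the exterior algebra on these coordinates, modulo the entries of $Y^2$, $Z^2$ and $YZ+ZY$. Put $S=\tr YZ\in B$. The Cachazo--Douglas--Seiberg--Witten conjecture includes the assertion $S^{h-1}\ne0$, where $h=n-2$ is the dual Coxeter number. For $\so_n$ this was shown by Witten \cite[\S5]{Wi}, and algebraically by Etingof \cite{Et}.

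Adjoin anticommuting variables $\theta_i,\eta_i$ for $1\le i\le d$, and set $X_i=\theta_iY+\eta_iZ$. These are skew symmetric matrices over the even part of the enlarged algebra, which is a commutative ring. They commute, because
\[
X_iX_j=-(\theta_i\eta_j+\theta_j\eta_i)\,YZ .
\]
Expand $\det(\theta_i\eta_j+\theta_j\eta_i)_{i,j\le k}$ as a sum over permutations. In each cycle $c$, only two terms avoid a repeated variable. Together with the sign of the cycle, they contribute $2\prod_{i\in c}\theta_i\eta_i$. Since $\sum_{\sigma\in S_k}2^{\#\text{cycles of }\sigma}=(k+1)!$, we get
\[
\Delta_k(X_1,\dots,X_k)=(-1)^k(k+1)!\;\theta_1\eta_1\cdots\theta_k\eta_k\;S^k .
\]
This is nonzero for $k\le n-3$, so $\Delta_k\ne0$ in $R$.

The same computation applies to $G_2$ in its $7$-dimensional representation, where $S^3\ne0$ by \cite{EK}. Since $G_2$ has rank $2$, Conjecture \ref{conj} fails for it when $d\ge3$.
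\end{example}

\end{document}
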